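\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theor]{Definition}
\newtheorem{example}[theor]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theor]{Remark}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Of{{\mathcal O}}
\def\Cl{\operatorname{Cl}}
\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\Lie{\operatorname{Lie}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\id{{\rm id}}

\begin{document}
\title[Transitive actions on toric varieties]{Cox rings, linking spheres and transitive actions on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the toric varieties that are homogeneous spaces of an arbitrary
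algebraic group. Up to a torus factor, they are the total spaces of direct
sums of line bundles of non-negative multidegree over quotients of products
of punctured affine spaces. The list does not grow if one allows real Lie
groups acting by biholomorphic maps. We also prove that a toric variety is
isomorphic in codimension one to a homogeneous space if and only if the
classes of its invariant prime divisors lie in the semigroup generated by
those classes that occur at least twice. This describes the affine toric
varieties that are embeddings of homogeneous spaces with small boundary.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $X$ be a normal toric variety over the field $\CC$. We say that $X$ is a
{\it homogeneous space} if some algebraic group $G$ acts on $X$ transitively.
No relation between $G$ and the acting torus is assumed. The problem solved in
this paper is to find all toric varieties that are homogeneous spaces.

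The answer is known in two cases. A complete toric variety is a homogeneous
space if and only if it is a product of projective spaces, see
\cite[Th.~3.9]{Ba}. I.~Arzhantsev and S.~Gaifullin \cite{AG1} proved that the
toric varieties with a transitive action of a {\it semisimple} group are the
quotients
$$
\big((\CC^{n_1}\setminus\{0\})\times\dots\times(\CC^{n_r}\setminus\{0\})\big)/N,
\qquad n_i\ge 2,
$$
where $N$ is a closed subgroup of the torus $(\CC^\times)^r$ acting by scalars
on the factors. Their proof linearizes the action of $G$ on the spectrum of the
Cox ring, which is impossible for non-reductive groups in general. To our
knowledge, the case of an arbitrary group has remained open. In dimensions two
and three there are classifications of homogeneous complex manifolds, see
\cite{HL} and \cite{Wi}.

The condition that the whole group $\Aut(X)$ is transitive is much weaker. It
holds for every smooth quasiaffine toric variety, see \cite{AKZ} and
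\cite[Th.~4.3]{ASZ}, and it is studied by means of Gale duality in \cite{Ar}.
The difference comes from the fact that for a non-complete $X$ the group
$\Aut(X)$ may have infinite dimension, and its algebraic subgroups are not
known. For complete toric varieties of dimension at most three, transitivity
on the smooth locus and transitivity in codimension one were recently described
by I.~Arzhantsev and K.~Shakhmatov \cite{AS}.

Our main result is Theorem~\ref{tmain}. It states that a smooth toric variety
is a homogeneous space if and only if three conditions hold: the primitive
collections of its fan are pairwise disjoint, the divisors of each primitive
collection are linearly equivalent, and the classes of all other invariant prime
divisors are non-negative integer combinations of the classes of these
divisors. Such varieties are listed explicitly in Section~\ref{sec2}. The same
conditions are necessary for the existence of a transitive action of a real Lie
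group by biholomorphic maps. Thus a toric variety is a homogeneous complex
manifold only if it is a homogeneous space of a linear algebraic group.

The proof is carried out on the Cox realization of $X$. Lifting of
automorphisms to the Cox ring is due to D.~Cox \cite{Cox} for complete toric
varieties. For affine varieties it is done in \cite{AG2}, where the grading is
then used to constrain the lifted automorphisms. In Section~\ref{sec3} we lift
families of holomorphic automorphisms parametrized by spheres. Since the even
homotopy groups of a Lie group are finite, a transitive group contains a sphere
whose orbit is linked with a given component of the irrelevant locus. In
Section~\ref{sec4} we compute the linking number at special points, which do
not lie over $X$, and obtain the first two conditions. The first of them can
also be deduced from the description of rationally elliptic moment-angle
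complexes in \cite{BBCG}.

An action with an open orbit whose complement has codimension at least two is
called an embedding {\it with small boundary} \cite{AH}. Affine surfaces with
such an action were classified by V.L.~Popov \cite{Po}. In Section~\ref{sec5}
we find all affine toric varieties with this property and, more generally, all
toric varieties isomorphic to a homogeneous space in codimension one
(Theorem~\ref{tsmall}). Here the homogeneous space need not be toric, and a
different argument is required. It concerns actions on an affine space that
commute with a quasitorus, and it is given in the last section.

The statements on algebraic groups hold over every algebraically closed field
of characteristic zero, see Remark~\ref{rfield}. All Lie groups are assumed to
have countably many components.

\section{The Cox realization of a toric variety}\label{sec2}

Let $T$ be the acting torus of a toric variety $X$ and $M$ be its lattice of
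characters. Denote by $p_1,\dots,p_m$ the primitive vectors on the rays of the
fan, by $D_1,\dots,D_m$ the corresponding invariant prime divisors, and by
$w_1,\dots,w_m$ their classes. These classes generate the group $\Cl(X)$. We
have $X=X_0\times(\CC^\times)^s$, where the toric variety $X_0$ has only
constant invertible functions. Let $p_{m+1},\dots,p_{m+s}$ be a basis of the
lattice of one-parameter subgroups of the second factor.

Put $V=\CC^m\times(\CC^\times)^s$, with coordinates $x_1,\dots,x_{m+s}$. The
quasitorus $N=\Hom(\Cl(X),\CC^\times)$ acts on $V$: it multiplies $x_i$ by the
character $w_i$ for $i\le m$ and preserves the other coordinates.

A subset $I\subseteq\{1,\dots,m\}$ is a {\it primitive collection} if the
vectors $p_i$, $i\in I$, do not lie in one cone of the fan, and $I$ is minimal
with this property. Note that $|I|\ge 2$. Set
$$
Z_I=\{x\in V : x_i=0 \text{ for all } i\in I\},\qquad
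U=V\setminus\bigcup_I Z_I,
$$
where $I$ runs over all primitive collections. The subvarieties $Z_I$ are the
irreducible components of $V\setminus U$. The {\it Cox realization} of $X$ is
the quotient morphism $q\colon U\to X$ for the action of $N$, see \cite{Cox}
and \cite[\S~5.1]{CLS}. It satisfies
\begin{equation}\label{eq1}
q^*\chi^e=\prod_{i=1}^{m+s}x_i^{\langle e,p_i\rangle},\qquad e\in M.
\end{equation}
If $X$ is smooth, then $q$ is a principal $N$-bundle, and $q^*D_i$ is the
divisor $x_i=0$. For any $X$, the union of $T$-orbits of codimension at most
one is $U_1/N$, where $U_1\subseteq U$ consists of the points with at most one
zero coordinate. If $s=0$, the Cox ring of $X$ is $\CC[x_1,\dots,x_m]$ with
$\deg x_i=w_i$.

\begin{de}\label{dst}
Fix integers $r,k,s\ge 0$ and $n_1,\dots,n_r\ge 2$, vectors
$d_1,\dots,d_k\in\ZZ_{\ge 0}^r$, and a closed subgroup
$N\subseteq(\CC^\times)^r$. Let $N$ act on
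$$
U'=(\CC^{n_1}\setminus\{0\})\times\dots\times(\CC^{n_r}\setminus\{0\})\times\CC^k
$$
by the formula
$$
t\cdot(v_1,\dots,v_r,y_1,\dots,y_k)=(t_1v_1,\dots,t_rv_r,t^{d_1}y_1,\dots,t^{d_k}y_k).
$$
The variety $(U'/N)\times(\CC^\times)^s$ is called {\it standard}.
\end{de}

For $k=0$ the quotient $U'/N$ is a principal bundle over
$\PP^{n_1-1}\times\dots\times\PP^{n_r-1}$ whose structure group is the torus
$(\CC^\times)^r/N$. In general, $U'/N$ is the total space of the pullback of
$\Of(d_1)\oplus\dots\oplus\Of(d_k)$ to this principal bundle. So a standard
variety is smooth and toric.

\begin{prop}\label{pst}
Every standard variety admits a transitive action of a linear algebraic group.
\end{prop}

\begin{proof}
We may assume that $s=0$. Let $P_j$ be the space of polynomials in
$v=(v_1,\dots,v_r)$ of multidegree $d_j$. The maps
$$
(v,y_1,\dots,y_k)\mapsto(gv,\,y_1+f_1(v),\dots,y_k+f_k(v)),
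$$
where $g\in\SL(n_1)\times\dots\times\SL(n_r)$ and $f_j\in P_j$, form a linear
algebraic group that commutes with $N$. The group $\SL(n_i)$ is transitive on
$\CC^{n_i}\setminus\{0\}$. If all $v_i$ are nonzero, then some element of $P_j$
does not vanish at $v$. Hence our group is transitive on $U'$, and so on $U'/N$.
\end{proof}

\section{Lifting of families of automorphisms}\label{sec3}

In this section $X$ is a smooth toric variety. We start with vector fields.
For algebraic fields the computation below goes back to M.~Demazure \cite{De}.

\begin{lemma}\label{lvf}
For every holomorphic vector field $\xi$ on $X$ there is an $N$-invariant
holomorphic vector field $\widehat{\xi}$ on $V$ such that
$dq(\widehat{\xi})=\xi$ on $U$.
\end{lemma}

\begin{proof}
Let us trivialize the tangent bundle of $T$ by invariant fields and regard the
vectors $p_i$ as elements of $\Lie T$. By (\ref{eq1}), the field
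$x_i\,\partial/\partial x_i$ projects to $p_i$. The restriction of $\xi$ to $T$
is an absolutely convergent Laurent series $\sum_{e\in M}c_e\chi^e$ with
$c_e\in\Lie T$.

Let $i\le m$. The affine chart corresponding to the ray of $p_i$ is
$\CC\times(\CC^\times)^{\dim X-1}$, and $p_i$ is the field
$y\,\partial/\partial y$, where $y$ is the first coordinate. Since $\xi$ is
holomorphic on this chart, we have $c_e=0$ if $\langle e,p_i\rangle\le-2$, and
$c_e\in\CC p_i$ if $\langle e,p_i\rangle=-1$. If $c_e\ne0$ and
$\langle e,p_i\rangle=\langle e,p_j\rangle=-1$ with $i,j\le m$, then $p_i$ and
$p_j$ are proportional, and hence equal. Therefore
$$
\xi|_T=\phi_0+\sum_{i=1}^m\phi_ip_i,
$$
where $\phi_0$ collects the terms with $\langle e,p_j\rangle\ge0$ for all
$j\le m$, and $\phi_ip_i$ collects the terms with $\langle e,p_i\rangle=-1$ and
$\langle e,p_j\rangle\ge0$ for all other $j\le m$.

The vectors $p_1,\dots,p_{m+s}$ span $\Lie T$. So
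$\phi_0=\sum_{i=1}^{m+s}\psi_ip_i$, where each $\psi_i$ is the composition of
$\phi_0$ with a linear function. The Laurent series $q^*\psi_i$ and
$x_i\,q^*\phi_i$ converge on $(\CC^\times)^{m+s}$ and contain no negative powers
of $x_1,\dots,x_m$. Thus they are holomorphic on $V$, and we may take
$$
\widehat{\xi}=\sum_{i=1}^{m+s}(q^*\psi_i)\,x_i\frac{\partial}{\partial x_i}
+\sum_{i=1}^{m}(q^*\phi_i)\,x_i\frac{\partial}{\partial x_i}.
$$
\end{proof}

\begin{prop}\label{plift}
Let a real Lie group $G$ act on $X$ by biholomorphic maps, and let $l\ge3$.
Then every element of $\pi_l(G)$ is represented by a based map
$\gamma\colon S^l\to G$ for which there is a continuous map
$$
S^l\times V\to V,\qquad (t,v)\mapsto\Phi_t(v),
$$
with the following properties:
\begin{enumerate}
\item every $\Phi_t$ is a biholomorphic map of $V$ commuting with $N$, and
$\Phi_t=\id$ for the base point $t$;
\item $\Phi_t(U)=U$ and $q(\Phi_t(u))=\gamma(t)q(u)$ for all $u\in U$;
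\item $\Phi_t(Z_I)=Z_I$ for every primitive collection $I$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $K=[0,1]^{l-1}$ and represent the given element by a smooth map
$\gamma\colon K\times[0,1]\to G$ that equals the unit near the boundary.
Elements of $\Lie G$ define holomorphic vector fields on $X$, which we identify
with real fields in the usual way. Applying Lemma~\ref{lvf} to a basis of
$\Lie G$, we lift these fields to $N$-invariant holomorphic fields on $U$,
linearly over the real numbers.

For $a\in K$, the isotopy $b\mapsto\gamma(a,b)$ of $X$ is generated by a
time-dependent field from $\Lie G$. Its lift is an invariant field on a
principal bundle, so the flow of the lift exists for all $b\in[0,1]$. We obtain
$N$-equivariant biholomorphic maps $\Psi_{a,b}\colon U\to U$ that cover
$\gamma(a,b)$ and depend smoothly on $(a,b)$. They are identical if $b=0$ or
$a\in\partial K$.

The map $\Psi_{a,1}$ covers the identity. Hence
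$\Psi_{a,1}(u)=\nu(a,u)\cdot u$, where $\nu\colon K\times U\to N$ is continuous,
is holomorphic and $N$-invariant in $u$, and equals the unit for
$a\in\partial K$. The cube $K$ is contractible, and its boundary is connected
since $l\ge3$. Therefore $\nu=\exp h$ for a unique continuous map
$h\colon K\times U\to\Lie N$ vanishing for $a\in\partial K$. This map is also
holomorphic and $N$-invariant in $u$. Put
$$
\Phi_{a,b}(u)=\exp(-b\,h(a,u))\cdot\Psi_{a,b}(u).
$$
It is a holomorphic $N$-equivariant map covering $\gamma(a,b)$, so it is
biholomorphic. It is identical on the whole boundary of $K\times[0,1]$. Thus we
have a family $\Phi_t$ of automorphisms of $U$ with parameter $t\in S^l$.

Since $V\setminus U$ has codimension at least two, every holomorphic function on
$U$ extends to $V$, and an invertible function extends to an invertible one.
Hence $\Phi_t$ and $\Phi_t^{-1}$ extend to mutually inverse maps of $V$. By the
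open mapping theorem, extension of functions is continuous in the topology of
uniform convergence on compact sets. So the extended family is continuous.

Each $\Phi_t$ permutes the components $Z_I$. For a fixed $I$, the sets
$\{t:\Phi_t(Z_I)\subseteq Z_J\}$ form a finite partition of the sphere into
closed subsets. The set with $J=I$ contains the base point, so it is the whole
sphere.
\end{proof}

\section{Transitive actions}\label{sec4}

\begin{theor}\label{tmain}
For a toric variety $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ admits a transitive action of a linear algebraic group;
\item $X$ admits a transitive action of a real Lie group by biholomorphic maps;
\item $X$ is smooth, and
\begin{enumerate}
\item the primitive collections are pairwise disjoint,
\item $w_i=w_j$ whenever $i$ and $j$ belong to one primitive collection,
\item if $j\le m$ belongs to no primitive collection, then $w_j$ is a
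non-negative integer combination of the classes $w_i$ with $i$ belonging to
primitive collections;
\end{enumerate}
\item $X$ is isomorphic to a standard variety.
\end{enumerate}
\end{theor}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear, and $(4)\Rightarrow(1)$ is
Proposition~\ref{pst}.

Assume (3). Let $I_1,\dots,I_r$ be the primitive collections and $n_i=|I_i|$.
By (a), the set $U$ is the product of the varieties $\CC^{n_i}\setminus\{0\}$,
an affine space $\CC^k$ and $(\CC^\times)^s$. By (b), the group $N$ acts on
$\CC^{n_i}$ via a single character $a_i$. By (c), its weights on $\CC^k$ are
non-negative integer combinations of $a_1,\dots,a_r$. In particular,
$a_1,\dots,a_r$ generate $\Cl(X)$, so they embed $N$ into $(\CC^\times)^r$.
Thus $X=U/N$ is standard.

It remains to prove $(2)\Rightarrow(3)$. Let $G$ be a transitive Lie group.
Clearly, $X$ is smooth. Fix a primitive collection $I$, put $n=|I|$, and let
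$\pi\colon V\to\CC^I$ be the coordinate projection. Then $Z_I=\pi^{-1}(0)$. The
{\it degree} of a continuous map $S^{2n-1}\to\CC^I\setminus\{0\}$ is the degree
of its radial projection to the unit sphere. If the image lies in a coordinate
hyperplane, this projection is not surjective, and the degree is zero.

\begin{lemma}\label{llink}
There is a family $\Phi_t$, $t\in S^{2n-1}$, as in Proposition~\ref{plift} such
that for every point $v\in V\setminus Z_I$ the map $t\mapsto\pi(\Phi_t(v))$ has
nonzero degree.
\end{lemma}

\begin{proof}
Let $\sigma\colon S^{2n-1}\to V$ be the embedding of the unit sphere of $\CC^I$
with all other coordinates equal to $1$. The zero coordinates of a point of this
sphere form a proper subset of $I$, which contains no primitive collection.
Hence the sphere lies in $U$. The map $\pi\circ\sigma$ has degree one.

Let $u_0$ be the image of the base point and $H\subseteq G$ be the stabilizer of
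$q(u_0)$. The fibration $G\to G/H=X$ gives an exact sequence
$$
\pi_{2n-1}(G)\to\pi_{2n-1}(X)\to\pi_{2n-2}(H).
$$
The homotopy groups of a Lie group in positive even dimensions are finite
\cite{Se}, and $2n-2\ge2$. So there is an integer $d>0$ such that the class
$d[q\circ\sigma]$ comes from an element of $\pi_{2n-1}(G)$. Apply
Proposition~\ref{plift} to this element.

The classes of the map $t\mapsto\Phi_t(u_0)$ and of $d[\sigma]$ in
$\pi_{2n-1}(U)$ have the same image in $\pi_{2n-1}(X)$. Since
$\pi_{2n-1}(N)=0$, they coincide. Thus $t\mapsto\pi(\Phi_t(u_0))$ has degree
$d$. Finally, the set $V\setminus Z_I$ is path connected and is preserved by all
$\Phi_t$. So the degree does not change when $u_0$ is replaced by any point of
this set.
\end{proof}

Let us prove (a). Suppose that a primitive collection $J\ne I$ has a common
element $j$ with $I$. Take a point $v\in Z_J\setminus Z_I$. Then
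$\Phi_t(v)\in Z_J$ for all $t$, so the $j$-th coordinate of $\pi(\Phi_t(v))$ is
zero. This contradicts Lemma~\ref{llink}.

Let us prove (b). Suppose that $w_i\ne w_j$ for some $i,j\in I$. Take a point
$z\in V$ with $x_1=\dots=x_m=0$. It is fixed by $N$ and lies in $Z_I$. Denote by
$z_\varepsilon$ the point obtained from $z$ by setting $x_i=\varepsilon$. By
Lemma~\ref{llink}, for $\varepsilon>0$ the map
$$
F_\varepsilon(t)=\varepsilon^{-1}\pi(\Phi_t(z_\varepsilon))
$$
has nonzero degree. We have $\pi(\Phi_t(z))=0$. By the Cauchy estimates,
$F_\varepsilon$ converges uniformly, as $\varepsilon\to0$, to the map
$$
F_0(t)=\frac{\partial(\pi\circ\Phi_t)}{\partial x_i}(z).
$$
The automorphism $\Phi_t$ preserves $Z_I$, and the vector
$\partial/\partial x_i$ is not tangent to $Z_I$. Hence $F_0(t)\ne0$ for all $t$,
and $F_0$ has nonzero degree as well. On the other hand, the function
$x_j\circ\Phi_t$ is an $N$-semiinvariant of weight $w_j$. Its derivative with
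respect to $x_i$ is a semiinvariant of weight $w_j-w_i\ne0$, so it vanishes at
the fixed point $z$. Thus the $j$-th coordinate of $F_0$ is zero, a
contradiction.

Let us prove (c). Let $E$ be the set of indices $j\le m$ that belong to no
primitive collection. Consider the point $u\in U$ whose coordinates with indices
in $E$ equal $0$ and whose other coordinates equal $1$. Take $j\in E$. Since $G$
is transitive, there is a holomorphic vector field $\xi$ on $X$ that is not
tangent to $D_j$ at $q(u)$. Let $\widehat{\xi}$ be its lift from
Lemma~\ref{lvf}. Then $\widehat{\xi}(x_j)$ is a holomorphic semiinvariant of
weight $w_j$ on $V$ that does not vanish at $u$. All monomials of its Taylor
series in $x_1,\dots,x_m$ have weight $w_j$, and one of them is nonzero at $u$.
This monomial contains no variables with indices in $E$, which gives the
required expression for $w_j$.
\end{proof}

Every algebraic group is a Lie group. So a toric variety is a homogeneous space
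if and only if it satisfies the conditions of Theorem~\ref{tmain}.

\begin{cor}
Let $Z\subset\CC^m$ be a union of coordinate subspaces of codimension at least
two. The manifold $\CC^m\setminus Z$ admits a transitive action of a Lie group
by biholomorphic maps if and only if the irreducible components of $Z$ are
defined by pairwise disjoint sets of coordinates.
\end{cor}

\begin{proof}
Here $\Cl(X)=0$, so conditions (b) and (c) hold automatically.
\end{proof}

\begin{example}
A standard variety has dimension $n_1+\dots+n_r-\dim N+k+s\ge r+k+s$. Hence the
toric surfaces that are homogeneous spaces are
$$
\CC^2,\quad \CC\times\CC^\times,\quad (\CC^\times)^2,\quad
\PP^1\times\CC^\times,\quad \PP^2,\quad \PP^1\times\PP^1,
$$
the total spaces of the bundles $\Of(d)$, $d\ge0$, on $\PP^1$, and the quotients
of $\CC^2\setminus\{0\}$ by finite groups of scalars.
\end{example}

None of the conditions (a), (b), (c) follows from the other two.

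\begin{example}
The complement of two coordinate axes in $\CC^3$ violates only (a). The quotient
of $\CC^2\setminus\{0\}$ by the group of cube roots of unity acting with weights
$(1,2)$ violates only (b). Both varieties are smooth and quasiaffine, so their
automorphism groups are transitive. The blow up of $\CC^2$ at the origin has
$(w_1,w_2,w_3)=(1,1,-1)$ and one primitive collection $\{1,2\}$. It violates
only (c).
\end{example}

\begin{example}
Let $1<a<b$ be coprime. The smooth locus of the weighted projective space
$\PP(1,1,a,b)$ has primitive collections $\{1,2,3\}$ and $\{1,2,4\}$, so it is
not a homogeneous space. If $a$ and $b$ are not coprime, the only primitive
collection of the smooth locus is $\{1,2\}$, and this locus is standard. This
agrees with \cite[Th.~1]{AS}.
\end{example}

\section{Embeddings with small boundary}\label{sec5}

Two varieties are {\it isomorphic in codimension one} if they contain isomorphic
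open subsets whose complements have codimension at least two.

\begin{de}
Let $w_1,\dots,w_m$ be a sequence of elements of an abelian group. An element is
called {\it repeated} if it occurs in this sequence at least twice. We denote by
$\Lambda$ the semigroup generated by zero and the repeated elements.
\end{de}

\begin{theor}\label{tsmall}
Let $X$ be a toric variety and $w_1,\dots,w_m\in\Cl(X)$ be the classes of its
invariant prime divisors. The following conditions are equivalent:
\begin{enumerate}
\item $X$ is isomorphic in codimension one to a homogeneous space of an
algebraic group;
\item $w_i\in\Lambda$ for all $i=1,\dots,m$;
\item $X$ is isomorphic in codimension one to a standard variety.
\end{enumerate}
If $X$ is affine, they are also equivalent to the condition
\begin{enumerate}
\item[(4)] an algebraic group acts on $X$ with an open orbit whose complement
has codimension at least two.
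\end{enumerate}
\end{theor}

The essential part of the proof is Theorem~\ref{tapp}, which is proved in
Section~\ref{secapp}.

\begin{proof}
$(1)\Rightarrow(2)$. Let $Y$ be the homogeneous space and $G$ be a connected
algebraic group transitive on $Y$. By Chevalley's theorem, $G$ has a connected
linear normal subgroup such that the quotient group is an abelian variety. The
space of orbits of this subgroup in $Y$ is an abelian variety too. It is a
point, since $Y$ is rational. So we may assume that $G$ is linear.

Let us get rid of the torus factor. The coordinates on the second factor of
$X=X_0\times(\CC^\times)^s$ extend to invertible functions on $Y$ and define a
morphism $Y\to(\CC^\times)^s$. Invertible functions are semiinvariant under a
connected group \cite[\S~1]{KKV}. Hence $G$ permutes the fibers of this
morphism, and each fiber is a homogeneous space of its stabilizer. The general
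fibers in $X$ and in $Y$ meet the complements of the common open subset in
codimension at least two. So a general fiber in $Y$ is irreducible and is
isomorphic to $X_0$ in codimension one. Thus we may assume that $s=0$.

The class group and the Cox ring do not change when a subset of codimension at
least two is removed. Therefore the Cox ring of $Y$ is $\CC[x_1,\dots,x_m]$ with
$\deg x_i=w_i$. Since $Y$ is smooth, there is a principal $N$-bundle
$\widehat{Y}\to Y$, where $\widehat{Y}$ is an open subset of $V=\CC^m$ whose
complement has codimension at least two \cite[\S~1.6]{ADHL}. By
\cite[Th.~4.2.3.2]{ADHL}, after replacing $G$ by a connected finite covering,
the action on $Y$ lifts to an action on $\widehat{Y}$ commuting with $N$. It
extends to $V=\Spec\CC[\widehat{Y}]$.

The group $G\times N$ is transitive on the irreducible variety $\widehat{Y}$,
hence so is $G\times N^0$. Let $\Gamma\subseteq G$ be the subgroup generated by
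unipotent elements. It is closed, connected and normal, it has no nontrivial
characters, and $(G\times N^0)/\Gamma$ is a torus. So the space of
$\Gamma$-orbits in $\widehat{Y}$ is a torus. This torus is a point, because
invertible functions on $\widehat{Y}$ are constant. Thus $\Gamma$ has an open
orbit in $V$, and (2) follows from Theorem~\ref{tapp}.

$(2)\Rightarrow(3)$. Let $a_1,\dots,a_r$ be the distinct repeated classes and
$n_1,\dots,n_r$ be their multiplicities. By (2), these classes generate
$\Cl(X)$, so they embed $N$ into $(\CC^\times)^r$, and every other $w_j$ is
their non-negative integer combination. Grouping the coordinates of equal
weight, we obtain an open subset $U'\times(\CC^\times)^s\subseteq V$ as in
Definition~\ref{dst}. It contains $U_1$. So the corresponding standard variety
and $X$ both contain $U_1/N$ with complement of codimension at least two.

The implication $(3)\Rightarrow(1)$ follows from Proposition~\ref{pst}, and
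$(4)\Rightarrow(1)$ is clear. Finally, let $X$ be affine and isomorphic in
codimension one to a standard variety $X'$. By normality, $\CC[X]=\CC[X']$. So a
linear algebraic group transitive on $X'$ acts on $X$, and the canonical
morphism $X'\to X$ is equivariant. Its image is an orbit containing the common
open subset. This proves $(3)\Rightarrow(4)$.
\end{proof}

\begin{cor}\label{cfin}
Let $F\subset\GL(m)$ be a finite abelian group without pseudoreflections. The
variety $\CC^m/F$ is an embedding of a homogeneous space with small boundary if
and only if $F$ acts faithfully on the sum of its weight subspaces of dimension
at least two.
\end{cor}

\begin{proof}
The Cox realization of $\CC^m/F$ is the quotient morphism
$\CC^m\to\CC^m/F$, see \cite[Th.~3.1]{AG2}. So $w_1,\dots,w_m$ are the weights of
$F$. They generate the finite group of characters of $F$, and the semigroup
$\Lambda$ is a subgroup of this group. Thus condition (2) of
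Theorem~\ref{tsmall} says that the repeated weights generate the whole group.
\end{proof}

\begin{example}
Let the group $F$ of cube roots of unity act on $\CC^3$ with weights $(1,1,2)$.
By Corollary~\ref{cfin}, the variety $\CC^3/F$ is an embedding with small
boundary. Its smooth locus has one primitive collection $\{1,2,3\}$ and violates
condition (b) of Theorem~\ref{tmain}. So no algebraic group is transitive on the
smooth locus.
\end{example}

\begin{example}
For $X=\PP(1,2,2,3,3)$ the repeated classes generate both the group
$\Cl(X)=\ZZ$ and the cone of effective classes. But $1\notin\Lambda$, so $X$ is
not isomorphic in codimension one to a homogeneous space.
\end{example}

\begin{remark}\label{rfield}
Theorem~\ref{tsmall} and the equivalence of conditions (1), (3), (4) in
Theorem~\ref{tmain} hold over any algebraically closed field of characteristic
zero, and the word ``linear'' in (1) may be omitted. Indeed, our constructions
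of actions do not depend on the field. Conversely, a given action and a given
isomorphism of open subsets are defined over a countable algebraically closed
subfield. This subfield embeds into $\CC$. Transitivity and codimensions are
preserved under extensions of algebraically closed fields, and the conditions
to be checked depend only on the fan.
\end{remark}

\section{Appendix. Open orbits in a graded affine space}\label{secapp}

In this section all actions are algebraic, and none of them except that of $N$
is assumed to be linear. We use two standard facts on fixed points. Let $D$ be a
torus or a finite $p$-group acting on an affine space $A$.

First, the set of fixed points $A^D$ is smooth, and its tangent space at a point
$z$ is $(T_zA)^D$, see \cite{Iv}. Second, $A^D$ is non-empty and connected. For
a $p$-group this follows from Smith theory, which shows that $A^D$ is acyclic
modulo $p$ \cite[Ch.~III]{Br}. For a torus, the elements of $p$-power order are
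dense, so $A^D$ is the set of fixed points of a finite $p$-subgroup. Thus $A^D$
is irreducible in both cases.

\begin{theor}\label{tapp}
Let a quasitorus $N$ act on $V=\CC^m$ diagonally with weights $w_1,\dots,w_m$.
Let $\Gamma$ be a connected linear algebraic group without nontrivial
characters. Suppose that $\Gamma$ acts on $V$ with an open orbit and commutes
with $N$. Then $w_i\in\Lambda$ for all $i$.
\end{theor}

\begin{proof}
We shall apply the following lemma to three different subgroups of $N$.

\begin{lemma}\label{lkey}
Let $Q\subseteq N$ be a subtorus or a subgroup of prime order, and let
$B\subseteq\{1,\dots,m\}$. Suppose that the subspace
$W=\{x_j=0,\ j\in B\}$ is $\Gamma$-invariant, and that for every $j\in B$ the
weight $w_j$ is not repeated and is nontrivial on $Q$. Then $B$ is empty.
\end{lemma}

\begin{proof}
Assume that $B\ne\emptyset$. Then the open orbit does not meet $W$. Take a point
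$u$ in this orbit. The open orbit is unique, so it is $N$-invariant. Hence the
stabilizer $L$ of $u$ in $\Gamma\times Q$ projects onto $Q$.

Let us choose a subgroup $D\subseteq L$ that projects onto $Q$. If $Q$ is a
torus, we take a maximal torus of $L$. If $Q$ has prime order $p$, then some
semisimple element of $L$ maps to a generator of $Q$. The closure of the group
generated by this element is the product of a torus and a finite abelian group.
So it contains an element of $p$-power order that maps to a generator, and we
let $D$ be generated by this element. In both cases the projection of $D$ to
$\Gamma$ lies in a maximal torus $S\subseteq\Gamma$.

The set $V^N$ is a $\Gamma$-invariant linear subspace of $W$. Let $z\in V^N$ be
an $S$-fixed point. Then $z$ is fixed by $D$.

Take $j\in B$. For $g\in\Gamma$ and $y\in V^N$, the differential of $g$ at $y$
commutes with $N$. Since $w_j$ is not repeated, this differential maps
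$\partial/\partial x_j$ to $c(g,y)\,\partial/\partial x_j$, where $c$ is an
invertible regular function on $\Gamma\times V^N$. Invertible functions on an
affine space are constant, and on $\Gamma$ they are multiples of characters
\cite[\S~1]{KKV}. Hence $c=1$. It follows that $D$ acts on the vector
$\partial/\partial x_j\in T_zV$ via the composition of $D\to Q$ with $w_j$. This
character is nontrivial.

The vectors $\partial/\partial x_j$, $j\in B$, form a basis of $T_zV/T_zW$.
Therefore $(T_zV)^D=(T_zW)^D$, and the smooth varieties $W^D\subseteq V^D$ have
the same dimension. Since $V^D$ is irreducible, it is contained in $W$. But
$u\in V^D\setminus W$, a contradiction.
\end{proof}

Replacing $N$ by its image in $\GL(V)$, we may assume that $w_1,\dots,w_m$
generate the group $P$ of characters of $N$. The algebra $\CC[V]$ is $P$-graded,
and $\Gamma$ preserves each homogeneous component.

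\smallskip
1) {\it The semigroup $\Lambda$ generates the group $P$.} Otherwise there is a
subgroup $Q\subseteq N$ of prime order on which all repeated weights are
trivial. Let $B$ consist of the indices $j$ such that $w_j$ is nontrivial on
$Q$. This set is non-empty, and $W=V^Q$ is $\Gamma$-invariant. This contradicts
Lemma~\ref{lkey}.

\smallskip
2) {\it Every $w_i$ lies in the cone $C\subseteq P\otimes\QQ$ generated by
$\Lambda$.} Otherwise there is a homomorphism $\lambda\colon P\to\ZZ$ that is
non-negative on $\Lambda$ and such that $B=\{j:\lambda(w_j)<0\}$ is non-empty.
Every homogeneous polynomial of degree $w_j$, $j\in B$, lies in the ideal
generated by the variables with indices in $B$. So this ideal is
$\Gamma$-invariant. We obtain a contradiction with Lemma~\ref{lkey}, where $Q$
is the image of the one-parameter subgroup $\lambda$.

\smallskip
3) {\it Every $w_i$ of finite order lies in $\Lambda$.} Choose a homomorphism
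$\lambda\colon P\to\ZZ$ that is non-negative on $C$ and vanishes on $C$ exactly
along the subspace $C\cap(-C)$. Let $\Lambda'\subseteq\Lambda$ be generated by
zero and the repeated weights on which $\lambda$ vanishes. The cone generated by
$\Lambda'$ is the subspace $C\cap(-C)$. So for every $a\in\Lambda'$ there is an
integer $n>0$ with $-na\in\Lambda'$, and then $-a=(n-1)a-na\in\Lambda'$. Thus
$\Lambda'$ is a group.

By 2), we have $\lambda(w_i)\ge0$ for all $i$. Hence the variables $x_i$ with
$\lambda(w_i)=0$ generate the algebra of invariants of the one-parameter
subgroup $\lambda$. The group $\Gamma$ acts on the spectrum $V'$ of this
algebra. The projection $V\to V'$ is surjective and equivariant, so $\Gamma$ has
an open orbit in $V'$. Applying 1) to $V'$, we see that all $w_i$ with
$\lambda(w_i)=0$ lie in the group $\Lambda'$. These include all weights of
finite order.

\smallskip
4) Now put $B=\{j:w_j\notin\Lambda\}$. A monomial in the variables with indices
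outside $B$ has degree in $\Lambda$. So every homogeneous polynomial of degree
$w_j$, $j\in B$, lies in the ideal generated by the variables with indices in
$B$, and this ideal is $\Gamma$-invariant. For $j\in B$ the weight $w_j$ is not
repeated. By 3), it has infinite order, that is, it is nontrivial on the torus
$N^0$. Lemma~\ref{lkey} with $Q=N^0$ shows that $B$ is empty.
\end{proof}

\end{document}
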